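\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ev}{ev}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
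\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}

\setlist[enumerate]{label=(\arabic*),font=\normalfont}

\title[Algebraic cycles and stability of tangent bundles]{Algebraic cycles and stability of tangent bundles of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J60, 14C25, 14M22}
\keywords{Fano manifold, tangent bundle, stability, foliation, free rational curve, anticanonical volume}

\begin{document}

\begin{abstract}
We prove that a Fano manifold of Picard number one whose tangent bundle is not stable contains two disjoint subvarieties of complementary dimensions.
Hence the conjecture on stability of tangent bundles, which Kanemitsu disproved in general, holds in every dimension for Fano manifolds whose even Betti numbers below the middle degree are equal to one.
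These manifolds satisfy the Miyaoka--Yau inequality and the sharp volume bound $(-K_X)^n\leq (n+1)^n$.
\end{abstract}

\maketitle

\subsection{}
Let $X$ be a Fano manifold of dimension $n$.
If $X$ carries a K\"ahler--Einstein metric, then its tangent bundle $\Theta_X$ is polystable.
Several consequences of the metric need only slope stability.
For instance, the semistability of $\Theta_X$ gives $(-K_X)^n\leq(2n)^n$ by Ran and Clemens \cite{RC00}, and even $(-K_X)^n\leq(n+1)^n$ by the recent method of Lyu and Zhang \cite{LZ26,BY26}.
Likewise, the Miyaoka--Yau inequality follows from the semistability of the \emph{canonical extension}
\[
0\to\cO_X\to\sE_X\to\Theta_X\to0,
\]
whose extension class is $c_1(X)$ \cite{Tia92,GKP22}.
For a long time the following was expected:

\begin{conjecture}[Stability of tangent bundles]\label{conj:stab}
Every Fano manifold of Picard number one has a stable tangent bundle.
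\end{conjecture}

The classical positive results concern:
\begin{enumerate}
 \item manifolds of index one \cite{Rei78};
 \item complete intersections in projective space \cite{Sub91,PW95};
 \item manifolds of dimension at most five, with semistability in dimension six \cite{PW95,Hwa98};
 \item manifolds of index at least $n-2$ \cite{PW95}, and manifolds of index greater than $\frac{n+1}{2}$ with very ample fundamental divisor \cite{HM99}.
\end{enumerate}
Kanemitsu \cite{Kan21} then found counterexamples among horospherical varieties, the smallest of dimension $14$.

One reason for believing Conjecture~\ref{conj:stab} was the expectation that instability should be caused by a Mori contraction \cite[Conjecture~3.21]{Pet01}.
A contraction reveals itself in intersection theory: there are a curve and a divisor which do not meet.
Kanemitsu's manifolds have no such pair.
This leaves the question of what global feature of $X$ the instability does reflect, and of which hypothesis should replace the one on the Picard number.

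\subsection{}
In this paper we show that instability is always visible in intersection theory, provided that cycles of higher codimension are allowed.

Let $d_X$ be the least anticanonical degree of a free rational curve on $X$, so that $2\leq d_X\leq n+1$.
Let $\rho_i(X)$ be the dimension of the space of $\bQ$-cycles of codimension $i$ modulo numerical equivalence.
Thus $\rho_1(X)$ is the Picard number, and $\rho_i(X)\leq b_{2i}(X)$.

\begin{theorem}[Instability produces disjoint subvarieties]\label{thm:disjoint}
Let $X\not\simeq\bP^n$ be a Fano manifold of dimension $n$ and Picard number one.
Assume that $\Theta_X$ or $\sE_X$ is not stable.
Then the following hold:
\begin{enumerate}
 \item There are subvarieties $V,W\subset X$ such that
 \[
 V\cap W=\emptyset,\qquad \dim W=d_X-1,\qquad \dim V+\dim W=n.
 \]
 \item\label{thm:disjoint_rho} We have $\rho_i(X)\geq2$ for some $i$ with $2\leq i<\min\{d_X,n/2\}$.
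\end{enumerate}
\end{theorem}

Thus Conjecture~\ref{conj:stab} becomes true under a purely topological hypothesis:

\begin{theorem}[A topological criterion of stability]\label{thm:stab}
Let $X$ be a Fano manifold of dimension $n\geq2$ and Picard number one.
Assume that
\[
b_{2i}(X)=1\quad\text{for $0\leq 2i<n$},
\]
or only that $\rho_i(X)=1$ for $0\leq i<\min\{d_X,n/2\}$.
Then the following hold:
\begin{enumerate}
 \item $\Theta_X$ is stable.
 \item $(-K_X)^n\leq(n+1)^n$.
 \item If $X\not\simeq\bP^n$, then $\sE_X$ is stable and
 \[
 n\,c_1(X)^n<2(n+1)\,c_2(X)\,c_1(X)^{n-2}.
 \]
\end{enumerate}
\end{theorem}

There is no condition on the dimension, the index or the fundamental linear system.
For $n\geq3$ the theorem applies to every Fano manifold with the Betti numbers of a complete intersection, and in particular to every Fano manifold with the Betti numbers of $\bP^n$.
So the stability theorem for Fano complete intersections depends on their Betti numbers and not on their equations.
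The hypothesis cannot be dropped; Kanemitsu's counterexamples have $b_4=2$.

For general $X$ of Picard number one, the classical volume bound is $(n(n+1))^n$ (see \cite{Nad91} and \cite[Chapter~V]{Kol96}).
Our method interpolates between a bound of this order and the sharp one:

\begin{theorem}[Volume and cycles of small codimension]\label{thm:vol}
Let $X$ be a Fano manifold of dimension $n$, and let $t\geq1$ be an integer such that $\rho_i(X)=1$ for $1\leq i\leq t$.
Then
\[
(-K_X)^n\leq(n+1)^n\cdot\max\Bigl\{1,\frac{d_X}{t+1}\Bigr\}^n.
\]
\end{theorem}

Together with Barth's theorem, this gives a bound of the shape $(Cn)^n$ in small codimension:

\begin{corollary}[Fano manifolds of small codimension]\label{cor:Barth}
Let $X\subset\bP^N$ be a Fano manifold of dimension $n$ with $N\leq2n-2$.
Then
\[
(-K_X)^n\leq\Bigl(\frac{2(n+1)^2}{2n-N+1}\Bigr)^n.
\]
In particular, if also $N\leq 3n/2$, then $(-K_X)^n\leq(4(n+1))^n$.
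\end{corollary}

These results do not classify the counterexamples to Conjecture~\ref{conj:stab}.
Nor do they decide whether $(-K_X)^n\leq(n+1)^n$ for all Fano manifolds of Picard number one.

\subsection{}
As in \cite{Hwa98,Kan21}, the proof starts from the fact that a suitable destabilizing subsheaf is a foliation.
Its leaves are the fibers of a rational map $\pi\colon X\dashrightarrow Y$.
Following Hwang \cite{Hwa98}, we restrict the foliation to minimal rational curves.
This shows that $\pi$ lowers the dimension of the locus $W_x$ swept out by the minimal rational curves through a general point $x$.

By itself this says nothing about intersections, since $W_x$ may meet the indeterminacy locus of $\pi$, and the singularities of the foliation there are unknown.
The new step is to bound the \emph{total} transform of $W_x$, including the contribution of all points of indeterminacy.
It is here that we use the smoothness of $X$ at special points.
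The inverse image of a general linear section of $Y$ of suitable codimension then has closure disjoint from $W_x$.

Section~\ref{sect:prelim} recalls free curves and stability, and constructs the foliations which we need.
Section~\ref{sect:total} contains the bound on total transforms.
The theorems are proved in Section~\ref{sect:proof}, and Section~\ref{sect:rem} discusses their hypotheses.

\begin{convention}
We work over $\bC$.
Subvarieties are closed and irreducible.
If $X$ is a Fano manifold of Picard number one, then $H_X$ is the ample generator of its Picard group.
By the definition of numerical equivalence, we have $\rho_i(X)=\rho_{n-i}(X)$.
\end{convention}

\section{Preliminaries}\label{sect:prelim}

\subsection{Free rational curves}
Let $X$ be a smooth projective variety of dimension $n$.
A nonconstant morphism $f\colon\bP^1\to X$ is \emph{free} if $f^*\Theta_X$ is globally generated.
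The free morphisms form a smooth open subscheme of $\Hom(\bP^1,X)$.

\begin{definition}[Free families and their loci]
A \emph{free family} is a connected component $M$ of the scheme of free morphisms.
For $x\in X$ we set
\[
W_x\coloneqq\bigcup_{f\in M,\ f(0)=x}f(\bP^1).
\]
If $X$ is Fano, then $M$ is \emph{minimal} if its members have anticanonical degree $d_X$.
\end{definition}

A free family $M$ is irreducible and invariant under $\Aut(\bP^1)$.
We use two standard facts \cite[II.3.5, II.3.7]{Kol96}:
\begin{itemize}
 \item for each $p\in\bP^1$, the evaluation map $\ev_p\colon M\to X$ is smooth;
 \item a general member of $M$ avoids any given closed subset of codimension at least two.
\end{itemize}

The next lemma is also well known.

\begin{lemma}[Minimal families]\label{lem:minimal}
Let $X$ be a Fano manifold of dimension $n$ and $M$ a minimal free family.
\begin{enumerate}
 \item For general $x\in X$, the set $W_x$ is closed and has dimension $d_X-1$.
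 \item We have $d_X\leq n+1$, and $d_X\leq n$ unless $X\simeq\bP^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every rational curve of anticanonical degree at most $d_X$ through a general point $x$ is free \cite[II.3.10]{Kol96}.
Consider a limit cycle of curves of $M$ through $x$.
It has a rational component through $x$, which is free and therefore has degree $d_X$.
Hence the limit is a reduced and irreducible free curve.
It belongs to $M$, because $M$ is closed in the scheme of free morphisms.
Thus $W_x$ is closed.

For general $f\in M$ we have
\[
f^*\Theta_X\simeq\cO(2)\oplus\cO(1)^{\oplus d_X-2}\oplus\cO^{\oplus n+1-d_X}
\]
by \cite[IV.2.9]{Kol96}.
So $d_X\leq n+1$, and $(\ev_0,\ev_\infty)\colon M\to X\times X$ has generic rank $n+d_X-1$.
This gives $\dim W_x=d_X-1$.

Finally, a Fano manifold on which all rational curves through a general point have anticanonical degree at least $n+1$ is $\bP^n$ \cite[Corollary~0.4]{CMSB02}.
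\end{proof}

\subsection{Stability and foliations}
In the rest of this section, $X$ is a Fano manifold of dimension $n$ and Picard number one.
Fix a minimal free family $M$ and $f\in M$.
For a nonzero torsion free sheaf $\sG$ on $X$, we set
\[
\deg\sG\coloneqq c_1(\sG)\cdot f_*[\bP^1],\qquad
\mu(\sG)\coloneqq\frac{\deg\sG}{\rank\sG}.
\]
The degree is an integer, and $\mu$ is a fixed positive multiple of the usual slope with respect to $H_X$.
In this normalization,
\[
\mu(\Theta_X)=\frac{d_X}{n},\qquad\mu(\sE_X)=\frac{d_X}{n+1}.
\]
The sheaf $\sG$ is \emph{stable} (resp.\ \emph{semistable}) if every nonzero saturated subsheaf $\sG'\subsetneq\sG$ satisfies $\mu(\sG')<\mu(\sG)$ (resp.\ $\mu(\sG')\leq\mu(\sG)$).
We write $\mu_{\max}(\sG)$ and $\mu_{\min}(\sG)$ for the largest and the smallest slope in the Harder--Narasimhan filtration.

A \emph{foliation} is a saturated subsheaf $\sF\subset\Theta_X$ closed under the Lie bracket.
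It is \emph{algebraically integrable} if, over a dense open set, it is the relative tangent bundle of a dominant rational map $\pi\colon X\dashrightarrow Y$ to a projective variety.

\begin{theorem}[{Algebraicity of leaves, \cite{BM01,Bos01}, \cite[Theorem~1.1]{CP19}}]\label{thm:alg}
A nonzero foliation $\sF$ on $X$ with $\mu_{\min}(\sF)>0$ is algebraically integrable.
\end{theorem}

We identify $\sE_X$ with the Atiyah algebra of $\cO_X(-K_X)$, that is, with the sheaf of differential operators of order at most one on this line bundle.
It carries the commutator bracket.
The symbol map $\sigma\colon\sE_X\to\Theta_X$ preserves brackets, and
\[
[a,hb]=h[a,b]+\sigma(a)(h)\,b
\]
for local sections $a,b$ of $\sE_X$ and $h$ of $\cO_X$.
Hence Miyaoka's integrability argument (cf.\ \cite[Section~1]{Kan21}) works for $\sE_X$ as well as for $\Theta_X$:

\begin{lemma}[Integrability]\label{lem:bracket}
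Let $\sA$ be $\Theta_X$ or $\sE_X$, and let $0\neq\sG\subsetneq\sA$ be a saturated subsheaf with $2\mu_{\min}(\sG)>\mu_{\max}(\sA/\sG)$.
Then $[\sG,\sG]\subset\sG$.
\end{lemma}

\begin{proof}
The bracket induces an $\cO_X$-linear map $(\sG\otimes\sG)/\mathrm{torsion}\to\sA/\sG$.
Tensor products of semistable sheaves are semistable modulo torsion \cite[Theorem~3.1.4]{HL10}, so the source has minimal slope $2\mu_{\min}(\sG)$.
Thus the map is zero.
\end{proof}

\begin{proposition}[Destabilizing foliations]\label{prop:fol}
Assume that $X\not\simeq\bP^n$, and that $\Theta_X$ or $\sE_X$ is not stable.
Then there is an algebraically integrable foliation $0\neq\sF\subsetneq\Theta_X$ with
\[
\mu(\sF)\geq\frac{d_X}{n+1}.
\]
\end{proposition}

\begin{proof}
Set $\sA\coloneqq\Theta_X$ if $\Theta_X$ is not stable, and $\sA\coloneqq\sE_X$ otherwise.
Since $\sA$ is not stable, it has a saturated subsheaf $0\neq\sG\subsetneq\sA$ with
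\[
\mu(\sG)=\mu_{\max}(\sA)\geq\frac{d_X}{n+1}.
\]
Then $\sG$ is semistable and $\mu_{\max}(\sA/\sG)\leq\mu(\sG)$.
By Lemma~\ref{lem:bracket}, it is closed under the bracket.
If $\sA=\Theta_X$, then we take $\sF\coloneqq\sG$ and apply Theorem~\ref{thm:alg}.

Assume now that $\Theta_X$ is stable and $\sA=\sE_X$.
Set $g\coloneqq\rank\sG\leq n$.

\begin{claim}
The map $\sigma\colon\sG\to\Theta_X$ is injective, and $g<n$.
\end{claim}

\begin{proof}[Proof of Claim]
If the map is not injective, then $\cO_X\subset\sG$, as $\sG$ is saturated.
Since $\deg\sG>0$, we have $g\geq2$.
The subsheaf $\sG/\cO_X\subset\Theta_X$ then has slope at least
\[
\frac{g}{g-1}\cdot\frac{d_X}{n+1}>\frac{d_X}{n},
\]
which contradicts the stability of $\Theta_X$.

Suppose that $g=n$.
By Lemma~\ref{lem:minimal} we have $d_X\leq n$, so
\[
d_X\geq\deg\sG\geq\frac{n\,d_X}{n+1}>d_X-1.
\]
Hence $\deg\sG=d_X$, and $\sG\to\Theta_X$ is an isomorphism in codimension one.
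Both sheaves are reflexive, so it is an isomorphism.
This splits the canonical extension, which is impossible since $c_1(X)\neq0$.
\end{proof}

Let $\sF$ be the saturation of $\sigma(\sG)$ in $\Theta_X$.
It is closed under the bracket generically, and hence everywhere.
It contains the semistable sheaf $\sigma(\sG)\simeq\sG$ as a subsheaf of full rank, so
\[
\mu(\sF)\geq\mu_{\min}(\sF)\geq\mu(\sG)>0.
\]
Theorem~\ref{thm:alg} completes the proof.
\end{proof}

\section{Free curves and total transforms}\label{sect:total}

\subsection{Total transforms}
In this subsection $X$ is any smooth projective variety.

\begin{notation}\label{not:pi}
Let $\pi\colon X\dashrightarrow Y$ be a dominant rational map to a projective variety of dimension $q\geq1$.
\begin{itemize}
 \item $\sF\subset\Theta_X$ is the foliation defined by $\pi$, and $\sQ\coloneqq\Theta_X/\sF$. Thus $\sQ$ is torsion free of rank $q$.
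 \item $X^0\subset X$ is a dense open set on which $\pi$ is a smooth morphism to the smooth locus of $Y$. On $X^0$, the differential of $\pi$ identifies $\sQ$ with $\pi^*\Theta_Y$.
 \item $\Gamma\subset X\times Y$ is the closure of the graph of $\pi|_{X^0}$.
 \item The \emph{total transform} of a subset $S\subset X$ is
 \[
 \pi[S]\coloneqq\{\,y\in Y\mid\text{$(z,y)\in\Gamma$ for some $z\in S$}\,\}.
 \]
\end{itemize}
\end{notation}

The total transform of a single point of indeterminacy can be the whole of $Y$.
The following key proposition bounds it for all points which are reached from a general point by a member of a given free family.

\begin{proposition}[Total transform of the locus of free curves]\label{prop:total}
Let $M$ be a free family on $X$, and set $c\coloneqq c_1(\sQ)\cdot f_*[\bP^1]$ for $f\in M$.
Assume that $\pi\circ f$ is nonconstant for general $f\in M$.
Then $c\geq2$ and, for general $x\in X$, the set $\pi[W_x]$ is contained in a closed subset of $Y$ of dimension at most $c-1$.
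\end{proposition}

\begin{proof}
Let $M^0\subset M$ be the dense open set where $f(0),f(\infty)\in X^0$, and consider
\[
e\colon M^0\to Y\times Y,\qquad f\mapsto\bigl(\pi(f(0)),\pi(f(\infty))\bigr).
\]
Let $R$ be the closure of the image of $e$.
It is irreducible, and it dominates the first factor because $\ev_0$ is dominant.

\begin{claim}\label{claim:dim}
We have $c\geq2$ and $\dim R\leq q+c-1$.
\end{claim}

\begin{proof}[Proof of Claim]
The sheaf $\sQ$ is locally free outside a closed set of codimension at least two, and a general $f\in M^0$ avoids this set.
Then $f^*\sQ$ is a quotient bundle of $f^*\Theta_X$, so
\[
f^*\sQ\simeq\bigoplus_{i=1}^q\cO(a_i),\qquad a_i\geq0,\qquad\sum_ia_i=c.
\]
As $\pi\circ f$ is nonconstant, the map $\Theta_{\bP^1}\simeq\cO(2)\to f^*\sQ$ is nonzero.
Hence some $a_i$ is at least two.
It follows that $c\geq2$ and that at most $c-1$ of the $a_i$ are positive.

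The differential of $e$ at $f$ is the composition
\[
H^0(\bP^1,f^*\Theta_X)\to H^0(\bP^1,f^*\sQ)\to(f^*\sQ)|_0\oplus(f^*\sQ)|_\infty.
\]
The second map has rank $q+\#\{\,i\mid a_i>0\,\}\leq q+c-1$.
The claim follows by generic smoothness.
\end{proof}

\begin{claim}\label{claim:closure}
Let $f\in M$ be any member with $f(0)\in X^0$, and let $y'\in Y$ be any point with $(f(\infty),y')\in\Gamma$.
Then $(\pi(f(0)),y')\in R$.
\end{claim}

\begin{proof}[Proof of Claim]
Consider the fiber product
\[
\widetilde M\coloneqq M\times_X\Gamma=\{\,(g,y)\in M\times Y\mid(g(\infty),y)\in\Gamma\,\}.
\]
Every member of $M$ is free, so $\ev_\infty\colon M\to X$ is smooth at every point, including those over the indeterminacy locus of $\pi$.
Its base change $\widetilde M\to\Gamma$ is smooth, and hence open.
Therefore the inverse image of the dense open subset of $\Gamma$ lying over $X^0$ is dense in $\widetilde M$.
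This inverse image is
\[
U\coloneqq\{\,(g,\pi(g(\infty)))\mid g\in M,\ g(\infty)\in X^0\,\}.
\]

Let $U'\subset\widetilde M$ be the open set where $g(0)\in X^0$.
It contains $(f,y')$.
The morphism
\[
U'\to Y\times Y,\qquad(g,y)\mapsto(\pi(g(0)),y)
\]
sends the dense subset $U\cap U'$ into $e(M^0)$.
Hence it sends all of $U'$ into $R$.
\end{proof}

Let $x\in X^0$ be general, and set $y\coloneqq\pi(x)$.
By Claim~\ref{claim:dim}, the fiber $R_y\subset Y$ of the first projection has dimension at most $c-1$.
Any $z\in W_x\setminus\{x\}$ is of the form $f(\infty)$ with $f\in M$ and $f(0)=x$, because $M$ is invariant under $\Aut(\bP^1)$.
By Claim~\ref{claim:closure}, we have $\pi[\{z\}]\subset R_y$.
Thus $\pi[W_x]\subset R_y\cup\{y\}$.
\end{proof}

\subsection{Cycles attached to a Fano foliation}
We return to a Fano manifold $X$ of Picard number one, with degrees measured on a minimal free family $M$.

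\begin{theorem}[Fano foliations and disjoint subvarieties]\label{thm:fol}
Let $0\neq\sF\subsetneq\Theta_X$ be an algebraically integrable foliation with $\deg\sF>0$.
Set
\[
q\coloneqq\rank(\Theta_X/\sF),\qquad c\coloneqq\deg(\Theta_X/\sF),
\]
so that $c\leq d_X-1$.
Assume that $c\leq q$.
Then the following hold:
\begin{enumerate}
 \item For general $x\in X$, there is a subvariety $V\subset X$ of codimension $c$ with $V\cap W_x=\emptyset$.
 \item We have $\rho_j(X)\geq2$ for every $j$ with $c\leq j\leq d_X-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi\colon X\dashrightarrow Y$ define $\sF$.
We use Notation~\ref{not:pi} and fix a projective embedding of $Y$.

A general $f\in M$ has image in the domain of definition of $\pi$.
Suppose that $\pi\circ f$ is constant.
Then the closure of the inverse image of a general hyperplane section of $Y$ is a nonzero effective divisor disjoint from $f(\bP^1)$.
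This is impossible, since the Picard number is one.
Thus Proposition~\ref{prop:total} applies: for general $x$, the set $\pi[W_x]$ lies in a closed set $T\subset Y$ with $\dim T\leq c-1$.

Let $Y'\subset Y$ be the intersection with $c$ general hyperplanes.
Then $Y'\cap T=\emptyset$.
Since $c\leq q$, the set $Y'$ meets the open set $\pi(X^0)$ in a nonempty set of pure codimension $c$.
Let $V$ be the closure in $X$ of an irreducible component of $(\pi|_{X^0})^{-1}(Y')$.
It has codimension $c$, because $\pi|_{X^0}$ is smooth.

The image of $\Gamma\cap(X\times Y')$ in $X$ is closed, so it contains $V$.
Thus $\pi[\{z\}]$ meets $Y'$ for every $z\in V$.
On the other hand, $\pi[\{z\}]\subset T$ for every $z\in W_x$.
Hence $V\cap W_x=\emptyset$, which proves (1).

By Lemma~\ref{lem:minimal}, the set $W_x$ is closed and has an irreducible component $W$ of dimension $d_X-1$.
For $c\leq j\leq d_X-1$, consider the class $\alpha\coloneqq V\cdot H_X^{j-c}$ of codimension $j$ and the class $\beta\coloneqq W\cdot H_X^{d_X-1-j}$ of dimension $j$.
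Then
\[
\alpha\cdot\beta=0,\qquad H_X^j\cdot\beta>0,\qquad\alpha\cdot H_X^{n-j}>0.
\]
So $\alpha$ and $H_X^j$ are numerically independent, which proves (2).
\end{proof}

\begin{remark}
The assumption $c\leq q$ cannot be weakened.
For a linear projection $\bP^n\dashrightarrow\bP^q$ we have $c=q+1$.
\end{remark}

\section{Stability of tangent bundles and volume bounds}\label{sect:proof}

\subsection{Proof of Theorem~\ref{thm:disjoint}}
Let $\sF$ be the foliation given by Proposition~\ref{prop:fol}, and define $q$ and $c$ as in Theorem~\ref{thm:fol}.
By Lemma~\ref{lem:minimal} we have $d_X\leq n$.
Hence
\[
c=d_X-\deg\sF\leq d_X-\frac{(n-q)\,d_X}{n+1}=\frac{(q+1)\,d_X}{n+1}<q+1.
\]
Thus $c\leq q$, and Theorem~\ref{thm:fol} applies.

It gives a subvariety of codimension $c\leq d_X-1$ which is disjoint from $W_x$.
Cut it by $d_X-1-c$ general very ample divisors, and let $V$ be a component of the result.
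Let $W$ be a component of $W_x$ of dimension $d_X-1$.
These subvarieties satisfy (1).

For (2), we first show that the interval $[c,d_X-1]$ contains an integer $j\neq n/2$.
Otherwise $c=d_X-1=n/2$.
Then $\deg\sF=1$ and
\[
\rank\sF=\frac{1}{\mu(\sF)}\leq\frac{n+1}{n/2+1}<2.
\]
So $\sF$ is reflexive of rank one and of positive degree; that is, it is an ample line bundle contained in $\Theta_X$.
By Wahl's theorem \cite{Wah83}, only $\bP^n$ admits such a subsheaf, a contradiction.

Take such an integer $j$ and set $i\coloneqq\min\{j,n-j\}$.
Then $i<n/2$ and $i\leq j<d_X$.
By Theorem~\ref{thm:fol}, we have $\rho_i(X)=\rho_j(X)\geq2$.
Since $\rho_0(X)=\rho_1(X)=1$, we also have $i\geq2$.
\qed

\subsection{Proofs of the remaining statements}
We use the following inequality of Bie and Yu, which extends the argument of Lyu and Zhang \cite{LZ26} to the unstable case.
We state it in our normalization.

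\begin{theorem}[{\cite[Theorem~3.2]{BY26}}]\label{thm:BY}
Let $X$ be a Fano manifold of dimension $n$ and Picard number one.
Let $\mu_1\geq\dots\geq\mu_n$ be the slopes of the Harder--Narasimhan factors of $\Theta_X$, each repeated according to the rank of the factor.
If $\mu_n>0$, then
\[
(-K_X)^n\leq\Bigl(\frac{n+1}{n}\Bigr)^n\prod_{i=1}^n\frac{d_X}{\mu_i}.
\]
\end{theorem}

The condition $\mu_n>0$ always holds.
Indeed, $X$ is rationally connected \cite{Cam92,KMM92}, so it contains a rational curve on which $\Theta_X$ is ample.
Given a nonzero torsion free quotient of $\Theta_X$, a general deformation of this curve lies in its locally free locus, and the quotient is ample on it.
In particular, Theorem~\ref{thm:BY} gives $(-K_X)^n\leq(n+1)^n$ whenever $\Theta_X$ is semistable.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The assertions are classical for $\bP^n$, so assume $X\not\simeq\bP^n$.
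The hypothesis excludes conclusion~\ref{thm:disjoint_rho} of Theorem~\ref{thm:disjoint}.
Hence both $\Theta_X$ and $\sE_X$ are stable.
The volume bound follows from Theorem~\ref{thm:BY}.

The bundle $\sE_X$ has rank $n+1$ and the same Chern classes as $\Theta_X$.
It admits a Hermitian--Einstein metric by \cite{UY86}.
The Kobayashi--L\"ubke inequality \cite[Chapter~IV, \S4]{Kob87} gives
\[
n\,c_1(X)^n\leq2(n+1)\,c_2(X)\,c_1(X)^{n-2},
\]
with equality only if $\sE_X$ is projectively flat.
A Fano manifold is simply connected, so in that case $\sE_X$ would be a direct sum of copies of one line bundle.
This contradicts its stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
By Theorem~\ref{thm:BY}, we may assume that $\Theta_X$ is not semistable.
Let $\Theta_X\to\sQ$ be the last Harder--Narasimhan quotient, of rank $q<n$ and degree $c$, and let $\sF$ be its kernel.
Then $\sQ$ is semistable and
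\[
\mu_{\min}(\sF)>\mu(\sQ)=\mu_n>0.
\]
By Lemma~\ref{lem:bracket} and Theorem~\ref{thm:alg}, the sheaf $\sF$ is an algebraically integrable foliation, and it has positive degree.
Moreover
\[
c<\frac{q\,d_X}{n}\leq\frac{q(n+1)}{n}<q+1.
\]
Thus Theorem~\ref{thm:fol} gives $\rho_c(X)\geq2$, and so $c\geq t+1$.
It follows that
\[
\mu_i\geq\mu_n=\frac cq>\frac{t+1}{n}
\]
for all $i$.
Now Theorem~\ref{thm:BY} yields
\[
(-K_X)^n\leq\Bigl(\frac{n+1}{n}\cdot\frac{n\,d_X}{t+1}\Bigr)^n=(n+1)^n\Bigl(\frac{d_X}{t+1}\Bigr)^n.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Barth}]
By Barth's theorem \cite{Bar70}, the restriction $H^k(\bP^N,\bQ)\to H^k(X,\bQ)$ is an isomorphism for $k\leq2n-N$.
So Theorem~\ref{thm:vol} applies with $t\coloneqq\lfloor(2n-N)/2\rfloor\geq1$.
Since $t+1\geq(2n-N+1)/2$, $d_X\leq n+1$ and $N\geq n$, we have
\[
\max\Bigl\{1,\frac{d_X}{t+1}\Bigr\}\leq\frac{2(n+1)}{2n-N+1}.
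\]
The right-hand side is at most $4$ if $N\leq3n/2$.
\end{proof}

\section{Several remarks}\label{sect:rem}

\begin{remark}[Kanemitsu's counterexamples]
In the notation of \cite{Kan21}, let $X$ be the horospherical manifold of type $(B_m,\omega_{m-1},\omega_m)$ with $m\geq4$, or of type $(F_4,\omega_2,\omega_3)$.
It is covered by lines, and its destabilizing foliation has first Chern class $H_X$.
So $c=d_X-1$, which equals $m+1$ in the first case and $5$ in the second.
Theorem~\ref{thm:fol} gives a subvariety of this codimension which misses the cone of lines through a general point.

On these manifolds an extra class appears already in codimension two.
The closed orbit $Z$ has codimension at least three and $b_2(Z)=1$.
The blow-up $\Bl_ZX$ is a projective bundle of relative dimension at least two over a rational homogeneous space $Y$ with $b_2(Y)=1$ and $b_4(Y)=2$.
Therefore
\[
b_4(X)+2=b_4(\Bl_ZX)=b_4(Y)+2,
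\]
and $b_4(X)=2$.
We do not know whether $b_2(X)=b_4(X)=1$ implies stability in general.
By Theorem~\ref{thm:stab}, it does if $n\leq6$ or $d_X\leq3$.
\end{remark}

\begin{remark}[Smoothness is needed]
Let $X\subset\bP^5$ be the cone over a smooth cubic threefold $Y$.
It is a Fano fourfold with one singular point, it has $\cO_X(-K_X)\simeq\cO_X(3)$, and all its even Betti numbers are one.
The rulings define a subsheaf $\cO_X(1)\subset\Theta_X$, which is destabilizing since $1>3/4$.
The step of our proof which fails is Claim~\ref{claim:closure}.
A general point is joined to the vertex by a line, and the total transform of the vertex is all of $Y$.
\end{remark}

\begin{remark}[Manifolds which are not Fano]
Let $X$ be any projective manifold of dimension $n\geq3$ with $b_{2i}(X)=1$ for $0\leq2i<n$.
Since $b_2(X)=1$, the real class $c_1(X)$ is negative, zero or positive.
In the first two cases, $X$ has a K\"ahler--Einstein metric by the theorems of Aubin and Yau.
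In the third case, Theorem~\ref{thm:stab} applies.
Hence the tangent bundle of every such manifold admits a Hermitian--Einstein metric.
\end{remark}

\end{document}
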